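# A maximum principle for irreducible quiddity cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz proved that the only irreducible quiddity cycles over the nonnegative integers are $(1,1,1)$ and $(0,0,0,0)$. We give a short direct proof: the summand to be split off is read off at the maximum of one solution of the associated recurrence. We also prove his reducibility criterion over commutative rings by cutting a polygon along a diagonal. Both proofs are self-contained.

## 1. Statements and earlier proofs

We use the definitions of [2]. Let $R$ be a subset of a commutative ring, let $\lambda=\pm1$, and put
$$\eta(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix}.$$
A *$\lambda$-quiddity cycle* over $R$, or *cycle* for short, is a tuple $c=(c_1,\dots,c_m)\in R^m$, $m\ge1$, with
$$\eta(c_1)\cdots\eta(c_m)=\lambda I .$$
We call $\lambda$ its *sign*, and we extend $c$ periodically to all integer indices. Since $\lambda I$ is central, a rotation of a cycle is a cycle of the same sign.

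The *sum* of two tuples is
$$(a_1,\dots,a_k)\oplus(b_1,\dots,b_\ell)=(a_1+b_\ell,\,a_2,\dots,a_{k-1},\,a_k+b_1,\,b_2,\dots,b_{\ell-1}).$$
A cycle of sign $\lambda$ and length $m\ge3$ is *reducible over $R$* if some rotation or reflection of it equals $a\oplus b$, where $a,b$ are cycles over $R$ of length at least $3$ whose signs have product $-\lambda$. Otherwise it is *irreducible*.

The *frieze entries* of $c$ are the upper left entries of the products $\eta(c_i)\cdots\eta(c_j)$ having between $1$ and $m-3$ factors. These are the entries of its frieze pattern that are not on the border.

The two main results of [2] are the classification theorem and the criterion announced in its abstract.

**Theorem A** ([2, Theorem 3.1]). *The irreducible cycles over $\mathbb Z_{\ge0}$ are exactly $(1,1,1)$ and $(0,0,0,0)$.*

**Theorem B** ([2, Lemma 2.13]). *A cycle of length at least $3$ over a commutative ring $R$ is reducible over $R$ if and only if one of its frieze entries is $1$ or $-1$.*

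### Earlier proofs

Cuntz's proof of Theorem A rests on a result of Cuntz and Holm [3, Corollary 3.3]: every complex cycle has two terms of modulus less than $2$. For integer cycles, one such term can be found more quickly, by Ovsienko's growth argument in the positive case [6, Lemma 2.1] or by the longest-vector argument of Higashitani and Masuda [4, Lemma 1.3].

A small term is not enough, however. Over $\mathbb Z_{\ge0}$ one cannot split off an isolated $0$, or a $1$ next to a $0$. Cuntz therefore distinguishes three cases. In the hardest one he contracts all zeros simultaneously, applies the small-term result to the contracted cycle, and traces the resulting $1$ back to the original cycle. Later work quotes the theorem from [2] (see, for example, [5, Theorem 2.5]). The simplest earlier route that I know is Cuntz's, with [4] or [6] substituted for [3].

Cuntz proves Theorem B by factoring a matrix with corner entry $\pm1$ as $\pm\eta(p)^{-1}\eta(q)^{-1}$, which produces one summand. That the other summand is a cycle then needs the computation in his gluing lemma [2, Lemma 2.7], read backwards, as spelled out by Weber and Zhao [8, Lemma 1.9].

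### What is new

The main contribution is the proof of Theorem A in Section 2. A single maximum locates a removable summand in the original cycle, whether or not zeros are present. No separate small-term theorem, contraction, tracing back or induction is needed. Taking a maximum is in the spirit of [4], and using an irrational number to exclude degenerate cases recalls Alperin [1]. The new point is that the maximum also controls the *neighbouring* terms of the cycle.

In Section 3 we prove Theorem B, obtaining both summands at once, without the matrix factorization or the gluing lemma. The ingredients here are known. The description of friezes by paths of vectors is standard (see [7] for general rings), and Zabolotskii [9, proof of Theorem 3] cuts such paths along diagonals over $\mathbb Z$.

Sections 2 and 3 are independent of each other and use no cited result.

## 2. Proof of Theorem A

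**Lemma.** *Every cycle over $\mathbb Z_{\ge0}$ has two adjacent zeros, or a $1$ whose two neighbours are positive.*

*Proof.* Let $(x_i)_{i\in\mathbb Z}$ be the solution of
$$x_{i-1}+x_{i+1}=c_ix_i \tag{1}$$
with $x_0=1$ and $x_1=\sqrt2$. In matrix form, (1) reads
$$\binom{x_{i-1}}{x_i}=\eta(c_i)\binom{x_i}{x_{i+1}}.$$
Hence $x_{i+m}=\lambda x_i$, and any two consecutive terms are linearly independent over $\mathbb Q$. Shift the indices so that $|x_0|$ is maximal, and divide the sequence by $x_0$. Then $x_{\pm1}$ are irrational, so
$$x_0=1,\qquad |x_i|\le1\ \text{ for all } i,\qquad 0<|x_{\pm1}|<1. \tag{2}$$

*Suppose $c_{-1}$ and $c_1$ are positive.* Since $c_{\pm1}x_{\pm1}=1+x_{\pm2}\ge0$, both $x_{-1}$ and $x_1$ lie in $(0,1)$. So the integer $c_0=x_{-1}+x_1$ equals $1$.

*Otherwise, by symmetry, suppose $c_1=0$.* Then $x_2=-1$, so
$$c_0+c_2=(x_{-1}+x_1)-(x_1+x_3)=x_{-1}-x_3<2 .$$
Thus $c_0$ or $c_2$ is also zero. $\square$

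*Proof of Theorem A.* Direct multiplication gives
$$\eta(p)\eta(1)\eta(q)=\eta(p-1)\eta(q-1),\qquad \eta(0)^2=-I. \tag{3}$$
So $(1,1,1)$ and $(0,0,0,0)$ are cycles, of signs $-1$ and $1$. The only cycle of length at most $2$ is $(0,0)$, because $\eta(p)$ is never scalar and $\eta(p)\eta(q)$ has off-diagonal entries $-p$ and $q$.

Let $c$ be a cycle over $\mathbb Z_{\ge0}$ of sign $\lambda$ and length $m\ge3$. By the Lemma, after a rotation one of the following holds.

- We have $c_2=1$ and $c_1,c_3\ge1$. Then
$$c=(1,1,1)\oplus b,\qquad b=(c_3-1,c_4,\dots,c_m,c_1-1).$$
- We have $c_2=c_3=0$. Then $m\ge4$, since $-\eta(c_1)$ is not scalar, and
$$c=(0,0,0,0)\oplus b,\qquad b=(c_4,\dots,c_m,c_1).$$

By (3) and rotation, $b$ is a cycle over $\mathbb Z_{\ge0}$, of sign $\lambda$ in the first case and $-\lambda$ in the second. If $c$ is irreducible, then $b$ has length $2$. So $b=(0,0)$, and $c$ is $(1,1,1)$ or $(0,0,0,0)$.

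Conversely, $(1,1,1)$ is too short to be reducible. A reduction of $(0,0,0,0)$ over $\mathbb Z_{\ge0}$ would have both summands equal to $(0,0,0)$, which is not a cycle. $\square$

**Example.** For $c=(1,0,1,1,2,1)$, the solution with $x_0=1$ and $x_1=\sqrt2$ is
$$(x_1,\dots,x_6)=(\sqrt2,\ \sqrt2-1,\ -\sqrt2,\ 1-2\sqrt2,\ 1-\sqrt2,\ 1).$$
The ones in positions $1$ and $3$ cannot be split off. The maximum of $|x_i|$ selects the one in position $4$, which can.

## 3. Proof of Theorem B

Write $[u,v]$ for the determinant of two row vectors $u,v\in R^2$. Call a list $(v_1,\dots,v_m)$ in $R^2$ a *polygon of sign $\lambda=\pm1$* if
$$[v_i,v_{i+1}]=1\quad(1\le i<m),\qquad [v_m,v_1]=\lambda .$$
Extend it by $v_{i+m}=\lambda v_i$, so that $[v_i,v_{i+1}]=1$ for all $i$. Expanding $v_{i+1}$ in the basis $v_{i-1},v_i$ gives unique *labels* $c_i\in R$ with
$$v_{i-1}+v_{i+1}=c_iv_i. \tag{4}$$

Let $V_i$ be the matrix with rows $v_i,v_{i+1}$. Then (4) says $V_{i-1}=\eta(c_i)V_i$, so
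$$\eta(c_i)\cdots\eta(c_j)=V_{i-1}V_j^{-1}=\begin{pmatrix}[v_{i-1},v_{j+1}]&*\\ *&*\end{pmatrix}. \tag{5}$$
As $V_m=\lambda V_0$, the labels form a cycle of sign $\lambda$. Every cycle arises in this way: solve (4) starting from $V_0=I$.

By (5), the frieze entries are the determinants $[v_p,v_q]$ of the *diagonals*, that is, those with $2\le q-p\le m-2$. In particular, having a frieze entry $\pm1$ is invariant under rotations and reflections. (To reflect a polygon, reverse the list and swap the two coordinates.)

**Suppose $c$ is reducible.** We may assume $c=a\oplus b$, where $a$ has length $k$ with $3\le k\le m-1$. Let $(u_1,\dots,u_k)$ be a polygon with labels $a$. By (5), the matrix
$$\eta(c_2)\cdots\eta(c_{k-1})=\eta(a_2)\cdots\eta(a_{k-1})$$
has upper left entry $[u_1,u_k]=\pm1$. This is a frieze entry of $c$.

**Suppose $c$ has a frieze entry $\pm1$.** After a rotation, its polygon satisfies $[v_k,v_1]=\varepsilon=\pm1$ for some $3\le k\le m-1$. Cut along this diagonal. By definition, the two pieces
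$$(v_1,\dots,v_k)\qquad\text{and}\qquad(v_k,\dots,v_{m+1})$$
are polygons, of signs $\varepsilon$ and $-\lambda\varepsilon$. Their labels are therefore cycles $a$ and $b$ over $R$, of lengths $k\ge3$ and $\ell=m-k+2\ge3$, whose signs have product $-\lambda$.

Away from the ends of the diagonal, each vertex keeps its neighbours and hence its label. At the ends, using $v_m=\lambda v_0$ and $v_{m+1}=\lambda v_1$, equation (4) gives
$$\begin{aligned}
a_1v_1&=v_2+\varepsilon v_k, &\qquad b_\ell v_1&=v_0-\varepsilon v_k,\\
a_kv_k&=v_{k-1}+\varepsilon v_1, &\qquad b_1v_k&=v_{k+1}-\varepsilon v_1 .
\end{aligned}$$
Adding across each row gives $a_1+b_\ell=c_1$ and $a_k+b_1=c_k$. Hence $c=a\oplus b$. $\square$

## 4. The classification over the integers

The remaining theorem stated in [2] is due to Cuntz and Holm. It follows quickly from the arguments above.

**Corollary** ([2, Theorem 3.2], [3, Theorem 6.2]). *The irreducible cycles over $\mathbb Z$ are $\pm(1,1,1)$, $(a,0,-a,0)$ and $(0,a,0,-a)$, where $a\in\mathbb Z\setminus\{\pm1\}$.*

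*Proof.* If $m=3$, then (5) gives $c_i=[v_{i-1},v_{i+1}]=[v_{i-1},\lambda v_{i-2}]=-\lambda$ for all $i$. Both $\pm(1,1,1)$ are cycles, and they are too short to be reducible.

Let $c$ be irreducible with $m\ge4$. Each $c_i$ is a frieze entry, so $c_i\ne\pm1$ by Theorem B. The normalization (2) did not use nonnegativity, and it gives $|c_0|=|x_{-1}+x_1|<2$. So $c_0=0$. Then $\eta(c_0)\eta(c_1)$ has upper left entry $-1$, and Theorem B forces $m=4$.

Finally, $\eta(a)\eta(0)\eta(b)=-\eta(a+b)$, so $(a,0,b,d)$ is a cycle exactly when $(a+b,d)=(0,0)$. Its frieze entries are then $0$ and $\pm a$. By Theorem B it is irreducible exactly when $a\ne\pm1$. $\square$
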